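\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}

\title[Topological rigidity in dimension two]{Topological rigidity of tangent to the identity biholomorphisms in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for almost every quadratic part in an open set, a topological conjugacy close to the identity between nearby tangent to the identity biholomorphisms of $(\C^2,0)$ preserves the formal class of the foliation defined by the infinitesimal generator. Consequently, the topological classification of these germs has infinitely many continuous moduli.
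\end{abstract}
\maketitle

\section{Introduction}

In dimension one, the Leau-Fatou flower theorem has a sharp complement, due to Camacho \cite{Cam} and Shcherbakov \cite{Shc}: a germ $z+az^{k+1}+\cdots$ with $a\ne0$ is topologically conjugate to the time-1 flow of $z^{k+1}\partial_z$. The first nonlinear term thus determines the dynamics in a whole neighborhood of the origin, and the remaining formal and analytic invariants are invisible to homeomorphisms.

In dimension two, the classification of tangent to the identity germs is one of the main open problems of the subject \cite{Aba2}. Much is known about their stable manifolds (see \cite{Eca,Hak,Aba1} and the survey \cite{Lop}). L\'opez-Hernanz and Rosas \cite{LR} proved a flower theorem for the non-degenerate reduced germs that appear after blow-ups, and Morvan \cite{Mor} obtained a version in higher dimension. For the original germ, the one-dimensional picture suggests that the topological type should generically be determined by the first homogeneous part, or at least by a finite jet. This motivated the study of homogeneous vector fields by Abate and Tovena \cite{AT,Aba3}. To our knowledge, only finitely many continuous topological invariants have been found at isolated fixed points, by Astorg and Boc Thaler \cite{ABT,Boc}, in special families. For unfoldings of one-dimensional germs, whose fixed points are not isolated, Rib\'on \cite{Rib} proved rigidity theorems for conjugacies that preserve the fibration.

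In this paper we show that the two-dimensional situation can be the opposite of the one-dimensional one: the topology of the dynamics detects terms of every order.

Given a homogeneous quadratic vector field $P$, we denote by $\Diff_P$ the set of germs $F=\id+P+\cdots$ in $(\C^2,0)$. Each of them is the time-1 flow of a formal vector field $\log F$. We say that $F,G\in\Diff_P$ are \emph{formally orbitally equivalent} if a formal diffeomorphism tangent to the identity sends $\log F$ to the product of $\log G$ and a unit. A generic $P$ is linearly conjugate to
\begin{equation}\label{eq:P}
x\big(\alpha_0x-(1-\alpha_1)y\big)\partial_x+y\big(\alpha_1y-(1-\alpha_0)x\big)\partial_y
\end{equation}
for some $(\alpha_0,\alpha_1)\in\C^2$. Let $\mathcal O$ be the open set of those $P$ for which we can take
$$2\pi\alpha_0=a-i\log\Lambda_0,\quad 2\pi\alpha_1=b+i\log\Lambda_1,\qquad \tfrac1{20}<a,b<\tfrac1{10},\quad \Lambda_*<\Lambda_0<\Lambda_1<2\Lambda_0,$$
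where $\Lambda_*$ is a large absolute constant. If $P\in\mathcal O$, every germ in $\Diff_P$ has an isolated fixed point and three non-degenerate characteristic directions, and is resolved by one blow-up.

Our main result is the following rigidity theorem.

\begin{theoremintro}\label{thm:rigid}
For almost every $P\in\mathcal O$ the following holds. Let $F\in\Diff_P$ be holomorphic near a closed ball $B$ centered at the origin. There exists $\varepsilon_0>0$ such that, if $G\in\Diff_P$ is holomorphic on $B$ and $h:B\to\C^2$ is a continuous injective map with
$$h(0)=0,\qquad \sup_B|G-F|<\varepsilon_0,\qquad \sup_B|h-\id|<\varepsilon_0,$$
and $h\circ F=G\circ h$ wherever both sides are defined, then $F$ and $G$ are formally orbitally equivalent.
\end{theoremintro}

The formal orbital classes in $\Diff_P$ have one complex modulus in each degree (Lemma~\ref{lem:moduli}). Our second result, in which the conjugacies are arbitrary, says that all these moduli survive topologically.

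\begin{theoremintro}\label{thm:moduli}
For almost every $P\in\mathcal O$, each topological conjugacy class meets at most countably many formal orbital classes of $\Diff_P$. Moreover:
\begin{enumerate}[1)]
\item For every $F\in\Diff_P$ and all $k,d\ge2$ there are homogeneous polynomial maps $Q_1,\dots,Q_d$ of degrees greater than $k$ such that each topological class contains at most countably many of the germs $F+s_1Q_1+\dots+s_dQ_d$, $s\in\C^d$.
\item If a path in $\Diff_P$, with continuous Taylor coefficients, consists of topologically conjugate germs, then these germs are formally orbitally equivalent.
\end{enumerate}
\end{theoremintro}

In particular, no germ in $\Diff_P$ is topologically determined by a finite jet. So no analog of the Camacho-Shcherbakov theorem holds for these quadratic parts, even with models depending on a jet of high order.

\begin{remarkintro}
No assumption is made on the terms of degree at least three, and $\log F$ may diverge. On the other hand, we do not claim that topological conjugacy implies formal \emph{conjugacy}, we do not know whether the countable set in Theorem~\ref{thm:moduli} is finite, and we say nothing about quadratic parts outside $\mathcal O$.
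\end{remarkintro}

Let us outline the proof. Following \cite{AT}, we view the real trajectories of $P$ as geodesics of an affine structure on the sphere. For $P\in\mathcal O$ there is a trap in which they wind forever while approaching the origin. If a geodesic hits a cone point, the corresponding orbit moves away from the origin. Saddle connections therefore give orbits that are far from the origin at two moments, and a conjugacy preserves the time between them. Very long saddle connections measure the holonomy of $\log F$ with arbitrary polynomial precision. The main difficulty is that $F$ is not close to a flow near the cone points, so a homeomorphism could send a saddle connection to a broken line. We exclude this with holomorphic discs of orbits and Bloch's theorem.

The extraction of moduli from transition times goes back to Palis \cite{Pal}. The form of Theorem~\ref{thm:rigid} is that of Ilyashenko's absolute rigidity for foliations (see \cite{IY}), and countability statements like Theorem~\ref{thm:moduli} are known for foliations \cite{LSS}. The description of formal classes by the holonomy is classical (compare \cite{CS}).

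\section{Geodesics of the quadratic part}\label{sec:geodesics}

We take $P$ as in \eqref{eq:P} and set
$$\alpha=1-\alpha_0-\alpha_1,\qquad \mu_0=\Lambda_0e^{ia},\qquad \mu_1=\Lambda_1e^{-ib},\qquad \Lambda=\Lambda_0.$$
The function $I=y^{\alpha_0}x^{\alpha_1}(x-y)^\alpha$ is a first integral of $P$. If $u=y/x$, the time form on a leaf is $-I^{-1}u^{\alpha_0-1}(1-u)^{\alpha-1}du$. Complex time thus defines an affine structure on the sphere, with cone points $A_0$, $A_1$, $V$ at $u=0,\infty,1$, of exponents $\alpha_0,\alpha_1,\alpha$. Real trajectories project to geodesics. We always develop a geodesic using time as coordinate, so that it is horizontal and has unit speed. Developed lengths are then homogeneous functions of degree $-1$ on $\C^2$.

This surface has a polygonal description. To a segment $[V,V+Z]$ attach the triangles with apexes $V-Z/(\mu_0-1)$, on its left, and $V-Z/(\mu_1-1)$, on its right. Glue the two free sides of each triangle by the similarity of ratio $\mu_s$ centered at its apex. The result is an affine sphere with three cone points, and the exponents at the apexes are $\alpha_0$ and $\alpha_1$. It is our surface, because a logarithmic connection on the sphere is determined by its residues. We call the developed copies of $V$ and of the segment \emph{vertices} and \emph{edges}. The copies of the triangle around $A_s$ form a \emph{fan}, bounded by a polygonal spiral with successive edges $\mu_s^iZ$.

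\subsection*{The trap}
Suppose that $|\arg Z|\le1/4$ and consider the rectangle
$$\re V<\re z<\re(V+Z),\qquad |\im(z-V)|<2|Z|.$$
Its part above the edge lies in the fan of $A_0$. Indeed, the apex is to the left of the rectangle, the next edge of the fan is to its right, and the subsequent triangles contain circular sectors of radius greater than $4|Z|$. In the same way, the part below the edge lies in the fan of $A_1$.

Let a geodesic, developed as the real axis, cross the rectangle of an edge $Z_i$ whose right end is $T_i$. Set $s_i=0$ if $\im T_i<0$ and $s_i=1$ if $\im T_i>0$. The next edge and vertex are then
\begin{equation}\label{eq:model}
Z_{i+1}=\mu_{s_i}Z_i,\qquad T_{i+1}=T_i+Z_{i+1}.
\end{equation}
We call $|\im T_i|$ the \emph{height} at the $i$-th vertex. The \emph{trap} is the set
$$|\arg Z|\le\tfrac14,\qquad |\im(T-Z)|\le|Z|/100.$$
In the trap, $s=1$ if $\arg Z\ge1/50$ and $s=0$ if $\arg Z\le-1/50$. Hence \eqref{eq:model} maps the trap into its interior, with $|\arg Z_{i+1}|\le1/5$. Geodesics in the trap stay away from $A_0$ and $A_1$. In each fan, their angle with the radial direction is bounded away from $\pi/2$.

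For a word $w=s_0\dots s_{k-1}$, denote by $w|i$ its prefix of length $i$ and set
$$\Pi_w=\prod_{i<k}\mu_{s_i},\qquad S_w=\sum_{i=0}^k\Pi_{w|i},\qquad \Xi_w=S_w/\Pi_w=1+O(1/\Lambda).$$
The last $r$ letters of $w$ determine $\Xi_w$ up to $O(\Lambda^{-r})$. If $w$ has $n_0$ zeros and $n_1$ ones, we define
$$\theta_w=-\arg S_w=-n_0a+n_1b-\arg\Xi_w.$$
With $T_{-1}=T_0-Z_0$, we have $T_i=T_{-1}+Z_0S_{w|i}$.

\subsection*{The beam}
Place $A_0$ at the origin and let $V_i$ be the vertices of its fan, with $V_i-V_{i-1}=\mu_0^iZ_0$ and $\theta=\arg Z_0\in(0.15,0.2)$. Then $0<\im V_{-1}<\im V_0$. The \emph{beam} is the family of horizontal lines between these two vertices. To the right, they pass under $V_0$, so $s_0=1$, and enter the trap.

Fix $m$ such that $ma-\pi\in(-0.35,-0.2]$. To the left of $V_{-1}$, the lines remain in the fan until the abscissa of $V_{m-1}$. Indeed, they lie to the left of the edge $[V_{-1},V_0]$, and in the angle $V_iA_0V_{i+1}$, $i\ge0$, their distance to the origin is at most $|V_i|$. We call this stretch the \emph{turning}. It contains a \emph{turning point}, where the line is orthogonal to the radial direction. Since $\arg(-\mu_0^mZ_0)\in(-0.2,0)$, the lines travelled leftwards enter the trap after the turning. Their vertices are again given by $V_{-1}+Z_0S_{w|i}$, now for a word that starts with $m$ zeros.

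\subsection*{Rays}
By a \emph{ray} we mean a geodesic issuing from a vertex, of one of two types. Let $Z_0$ be the edge that starts at that vertex.
\begin{enumerate}[(I)]
\item $|\arg Z_0|<1/4$, so the ray starts in the trap. Its \emph{direction} is $\vartheta=\arg Z_0$.
\item The ray is a boundary line of a beam, travelled leftwards from $V_{-1}$ or $V_0$. Its direction is $\vartheta=\arg Z_0-\pi$, and its word starts with $m$ or $m-1$ zeros.
\end{enumerate}
In both cases (after the turning, for type II) the itinerary $w$ obeys the rule: $s_i=0$ if $\vartheta<\theta_{w|i}$ and $s_i=1$ if $\vartheta>\theta_{w|i}$. We call $|\vartheta-\theta_{w|i}|$ the $i$-th \emph{margin}. If the first vanishing margin is the $k$-th, the ray is a \emph{saddle connection}, which we identify with the word $w|k$.

A \emph{cell of level} $k$ is the interval of directions whose itineraries start with a given word of length $k$. A ray is \emph{interior} if its direction is at distance at least $1/200$ from the ends of the interval allowed for its type. An interior saddle connection $w$ is \emph{$\kappa$-good} if its margins are at least $\kappa e^{-\sqrt i}$ for $i<|w|$.

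\begin{lemma}\label{lem:dio}
For almost every $P\in\mathcal O$ there are $c,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $v$ is a proper prefix of $w$, then $|\theta_v-\theta_w|\ge c|w|^{-6}$. For all words $v,w$ we have $|\theta_v-\theta_w-\pi|\ge c(1+|v|+|w|)^{-6}$.
\item Cells of level $k$ have length at most $Ck^{-1/14}$.
\item Let a saddle connection $v$ be a prefix of the itinerary of a ray with margins $m_i$. Then the $i$-th margin of $v$ is at least $cm_i^{84}$ for $i<|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, for almost every parameter,
\begin{equation}\label{eq:dio}
|pa-qb+\arg\Xi_v-\arg\Xi_w-e\pi|\ge cH^{-6},\qquad H=|p|+|q|+|v|+|w|,
\end{equation}
for all words $v,w$, all $e\in\{0,\pm1\}$ and all $(p,q)\in\Z^2\setminus\{0\}$. Replacing $v$ and $w$ by their last $\lceil\log_2H\rceil$ letters changes the expression by $O(H^{-7})$. This leaves $O(H^4)$ expressions for each $H$. Each has a derivative in $a$ or in $b$ of modulus at least $1/2$, so it is smaller than $2H^{-6}$ on a set of measure $O(H^{-6})$. The claim follows from the Borel-Cantelli lemma, and it implies (i).

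For (ii), let $\vartheta$ be the midpoint of a cell of length $\eta$ and let $w$ be its itinerary. Write $\vartheta-\theta_{w|i}=\phi_i+\arg\Xi_{w|i}$. The $\phi_i$ are bounded, and the margins are at least $\eta/2$ for $i<k$. Choose $r$, with $2^r\le C/\eta$, so that the last $r$ letters determine $\arg\Xi$ up to $\eta/10$. If $k>C\eta^{-2}$, there are indices $i<i'\le C\eta^{-2}$ preceded by the same $r$ letters and with $|\phi_i-\phi_{i'}|<\eta/10$. By induction, $s_{i+l}=s_{i'+l}$ as long as $i'+l<k$. In each period, $\phi$ changes by a fixed amount, of modulus at least $c(i'-i)^{-6}$ by \eqref{eq:dio}. Since $\phi$ is bounded, $k\le C\eta^{-14}$.

For (iii), the two directions lie in the same cell of level $|v|$. Either this cell has length at most $m_i/2$, and the assertion is clear, or $|v|\le Cm_i^{-14}$, and we apply (i).
\end{proof}

From now on $P$ satisfies Lemma~\ref{lem:dio}. For large $k$, the ends of the cell of level $k$ of an interior ray are directions of saddle connections that are prefixes of its itinerary.

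\begin{lemma}\label{lem:Theta}
There is a set $\Theta\subset[0.16,0.19]$ of positive measure such that, for $\theta\in\Theta$, both rays from $V_{-1}$ have margins at least $\eta_i=\Lambda^{-1/2}(i+1)^{-3}$.
\end{lemma}

\begin{proof}
For words $v$ of length $i$, only boundedly many pairs $(n_0,n_1)$ give $\theta_v$ or $\theta_v+\pi$ in $[0,1]$. Take the least $r$ with $\Lambda^{-r}\le\eta_i$. The excluded directions are covered by $O(2^r)=O(\eta_i^{-1/2})$ intervals of length $O(\eta_i)$, with absolute constants. Their total measure, summed over $i$, is $O(\Lambda^{-1/4})$.
\end{proof}

Moving a line across the beam changes its $i$-th margin by at most $\Lambda^{-i}$, and $\Lambda^{-i}\le\eta_i/10$ for $i\ge1$.

\section{Approximate coordinates and formal invariants}\label{sec:coordinates}

Let $F\in\Diff_P$. Since $\alpha_0,\alpha_1,\alpha$ are not real, $\log F$ has three smooth transverse formal separatrices. Given $N$, after a polynomial change of coordinates tangent to the identity we can write $F=\exp X+O(|p|^{N+1})$, where $X$ is a polynomial vector field tangent to $\{xy(x-y)=0\}$. All the estimates below are uniform for germs in $\Diff_P$ close to $F$. They also apply to $F^{-1}$, which is conjugated by $-\id$ to an element of $\Diff_P$.

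After a blow-up, the foliation of $X$ has at $V$ a singularity with non-real ratio of eigenvalues, so it is linearizable. Thus there are coordinates $(x,v)$, $|v|<v_0$, in which $\delta=vx^{1/\alpha}$ is a first integral. Solving $X(t)=1$ term by term we get $t=U(x,v)/x+\beta\log x$, with $U$ a unit. We call $(t,\delta)$ the \emph{vertex chart}. With $\lambda=\re(1/\alpha)\in(0.9,1.1)$, we have
\begin{equation}\label{eq:chart}
F(t,\delta)=(t+1,\delta)+O(|t|^{-\nu})\qquad\text{for }|\delta|<c|t|^{-\lambda},\ |t|\text{ large}.
\end{equation}
The same bound holds for the first derivatives of the error, and $\nu\to\infty$ as $N\to\infty$. In this chart $|p|\asymp1/|t|$.

Over the rectangle of an edge, $X$ has a first integral $Z$ asymptotic to the developed edge; near a vertex, $Z=\mathrm{const}\cdot\delta^{-\alpha}+O(1)$. The passage to the next edge on the side $s$ is given by the holonomy $g_s(Z)=\mu_sZ+O(1)$ around $A_s$. By Koenigs' theorem we can choose $Z$, in a unique way, so that
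$$g_0(Z)=\mu_0Z,\qquad g_1(Z)=\mu_1Z+c_1+c_2Z^{-1}+c_3Z^{-2}+\cdots.$$
The coefficient $c_j=c_j(F)$ does not depend on $N$ for $N$ large, and is a continuous function of a finite jet of $F$.

\begin{lemma}\label{lem:moduli}
Two germs $F,G\in\Diff_P$ are formally orbitally equivalent if and only if $c_j(F)=c_j(G)$ for all $j$. For each $j$ there is a homogeneous map $Q$ of degree $j+2$ such that adding $sQ$ to a germ adds $s$ to $c_j$ and does not change $c_i$ for $i<j$.
\end{lemma}

\begin{proof}
The $c_j$ are invariants because the holonomy is. Let $\mathbf e$ be the radial vector field. Since $\mathbf e\wedge P$ is a constant multiple of $xy(x-y)$, any homogeneous field of degree $j+2$ tangent to the three lines is $f\mathbf e+gP$, with $f,g$ polynomials of degrees $j+1$ and $j$.

Add such a field, and terms of higher degree, to $X$. Then $Z$ is replaced by $Z(1+\varphi+\cdots)$, where $\varphi$ is the multivalued solution of $P(\varphi)=f$ that is homogeneous of degree $j$ and single-valued around $A_0$. So $c_i$ does not change for $i<j$. The change in $c_j$ is linear in $f$, and it vanishes exactly when $\varphi$ is single-valued.

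The equation $P(\varphi)=f$ is a linear differential equation on the sphere with non-integer exponents $j\alpha_0,j\alpha_1,j\alpha$. At each singular point it has a holomorphic solution, which is the only single-valued one. Hence $c_j$ is unchanged if and only if $f=P(\varphi)$ for a polynomial $\varphi$ of degree $j$. These $f$ form a proper subspace, which gives $Q$. When $f=P(\varphi)$, the term $f\mathbf e$ is removed by the flow of $\varphi\mathbf e$, and multiples of $P$ are removed by a unit. Induction on $j$ ends the proof.
\end{proof}

Let $(q_n)$ be an orbit of $F$ near the origin, and let $q_n$ be in the middle of the rectangle of its $i$-th edge. We set $Z_i=Z(q_n)$ and $T_i=n-t(q_n)$, where $t$ is continued along the leaves of $X$ from the vertex ahead. The initial datum $T_{-1}$ is defined in the same way from the vertex behind. Another choice of $n$ changes these data by negligible amounts. They are holomorphic on any family of orbits for which $n$ can be kept fixed.

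Fix $\epsilon=1/100$. The orbit is \emph{clear} at the $i$-th vertex if $|\im T_i|\ge|Z_i|^\epsilon$. In that case $|t|\ge|Z_i|^\epsilon/2$ in the vertex chart, and $|\delta|\asymp|Z_i|^{-\lambda}$. Adding the errors $F-\exp X$ over $O(|Z_i|)$ iterates, we get
\begin{equation}\label{eq:step}
Z_{i+1}=g_{s_i}(Z_i)+O(|Z_i|^{-N'}),\qquad T_{i+1}=T_i+p_{s_i}(Z_i)+O(|Z_i|^{-N'}).
\end{equation}
Here $p_s(Z)=\mu_sZ+O(\log|Z|)$ is the holomorphic time of flight of $X$ between two vertices, and $N'\to\infty$ as $N\to\infty$. The errors are holomorphic, so Cauchy's inequalities bound their derivatives. A turning stays away from the cone points. We treat it as one clear step, with holonomy a power of $g_0$.

We record three consequences of \eqref{eq:step}. Consider an orbit which is clear with itinerary $w$, $|w|=k$, and set $\zeta_i=Z_i/\Pi_{w|i}$. First, since $|Z_i|$ grows geometrically,
\begin{equation}\label{eq:shadow}
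\zeta_j=\zeta_i\big(1+O(1/|Z_i|)\big),\qquad T_i=T_{-1}+\zeta_jS_{w|i}+O(\log^2|Z_i|)\qquad(i\le j\le k).
\end{equation}
Second, let $K_w=\Pi_w^{-1}g_{s_{k-1}}\circ\dots\circ g_{s_0}$, so that $K_w(Z)=Z+O(1)$. Iterating \eqref{eq:step} forwards from $Z_0$, and backwards from $Z_k$, gives
\begin{equation}\label{eq:flow}
\zeta_k=K_w(Z_0)\big(1+O(|Z_0|^{-N'})\big),\qquad T_k-T_i=Q_{w,i}(\zeta_k)+O(1)\qquad(i<k).
\end{equation}
The functions $Q_{w,i}$ are holomorphic, are built from the $g_s$ and $p_s$, and satisfy $|Q_{w,i}'|\asymp|S_w|$.

Third, take two such orbits with the same $T_{-1}$ and $|Z_0|$, and with $\arg Z_0-\arg Z_0'=\Delta>0$ small. The bounds for the derivatives of the errors give, by induction, $\log(\zeta_k/\zeta_k')\approx i\Delta$ and $T_k-T_k'\approx i\Delta Z_k$, with small relative errors. So in the trap
\begin{equation}\label{eq:monotone}
\arg\zeta_k>\arg\zeta_k',\qquad \im T_k>\im T_k'.
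\end{equation}

\begin{lemma}\label{lem:exist}
Consider a geodesic in the trap, possibly preceded by a turning, with itinerary $w$ of length $k$ and data $T_i^\circ,Z_i^\circ$. Assume that $|Z_0^\circ|$ is large, $\im T_k^\circ=0$ and $|\im T_i^\circ|\ge|Z_i^\circ|^{3/4}$ for $0\le i<k$. If $|\tau-T_{-1}^\circ|<|Z_0^\circ|^{1/2}$ and $|\tau'-T_k^\circ|<|Z_k^\circ|^{1/2}$, then there is a unique clear orbit with itinerary $w$, $T_{-1}=\tau$ and $T_k=\tau'$. It depends holomorphically on $(\tau,\tau')$, and its intermediate heights are at least half those of the geodesic.
\end{lemma}

\begin{proof}
Fix $\tau$ and let $\mathcal D_i$ be the disc $|\zeta/Z_0^\circ-1|<|Z_i^\circ|^{-1/3}$. If $\zeta_i\in\mathcal D_i$, then $T_i-T_i^\circ=O(|Z_i^\circ|^{2/3})$ by \eqref{eq:shadow}. So the orbit is clear at the $i$-th vertex and passes on the prescribed side. Moreover, $\zeta_{i+1}=\zeta_i(1+O(1/|Z_i|))$. By Rouch\'e's theorem and induction, $\zeta_i$ maps a domain of initial values $Z_0$ conformally onto $\mathcal D_i$. One more application, to $T_k=\tau+\zeta_kS_w+O(\log^2|Z_k|)$, gives the orbit. Conversely, \eqref{eq:shadow} shows that any solution has $\zeta_i\in\mathcal D_i$ for all $i$, so it is unique.
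\end{proof}

\section{Orbits passing close to a vertex}\label{sec:passing}

In this section $G\in\Diff_P$ is close to $F$, and $N$ is fixed so that $N'\ge10$. We choose a large constant $M$ and then a much larger constant $R$. The symbol $o(1)$ denotes quantities that are small when $R$ is large. Let $\mathcal E$ be the set $|t+R|<6M$ in the vertex chart, and let $D_r=\{z\in\C:|z|<r\}$.

A \emph{test disc} is a holomorphic map $\sigma:D_{2M}\to\C^2$, with $\sigma(1)=G^{\pm1}(\sigma(0))$, for which there is an integer $n$ such that
$$|G^j\sigma(z)|\le C_0/R\quad(0\le j\le n),\qquad G^n\sigma(z)\in\mathcal E$$
for all $z$. Here $C_0$ is a fixed constant, independent of $M$ and $R$. Our aim is to show that the orbits of a test disc go past the vertices almost in a straight line.

The first lemma provides many orbits that cannot belong to a test disc.

\begin{lemma}\label{lem:cross}
Consider a continuous path of orbits that leave a vertex in directions of rays, with $|Z_0|\ge L\ge R^4$ and $|\im T_{-1}|\le|Z_0|^{1/2}$. If $\arg Z_0$ varies by $L^{-1/4}$ along the path, then one of the orbits is clear at all subsequent vertices and never meets $\mathcal E$ afterwards.
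\end{lemma}

\begin{proof}
Set $\omega_i=5^{-i}L^{-1/4}$. Suppose that on a subpath the orbits are clear with a common word $v$ of length $i$, and that $\arg\zeta_i$ varies by $\omega_i$. On a smaller subpath, the direction given by $\zeta_i$ varies by $\omega_i/4$ and stays at distance at least $\omega_i/4$ from $\theta_v$. Now $|Z_i|^{-1/2}\le L^{-1/2}\Lambda^{-i/2}$ is much smaller than $\omega_i$. So, by \eqref{eq:shadow}, these orbits pass the $i$-th vertex on the same side with height at least $|Z_i|^{1/2}$, and $\arg\zeta_{i+1}$ varies by at least $\omega_{i+1}$. Take a point in the intersection of the nested subpaths.
\end{proof}

By \eqref{eq:chart}, the limits
$$\iota^-(w)=\lim_{j\to\infty}G^j(w-j,0),\qquad \iota^+(w)=\lim_{j\to\infty}G^{-j}(w+j,0)$$
exist for $|w|$ large and, respectively, $\re w<|\im w|/2$ and $-\re w<|\im w|/2$. They satisfy $G\iota^\pm(w)=\iota^\pm(w+1)$. Their images are the parabolic curves of \'Ecalle and Hakim, which are graphs $\delta=\delta^\pm(t)=O(|t|^{1-\nu})$. Since the graphs are invariant, the functions $v^\pm=\delta-\delta^\pm(t)$ satisfy
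\begin{equation}\label{eq:v}
v^\pm\circ G=v^\pm\big(1+O(|t|^{1-\nu})\big).
\end{equation}
Thus, for an orbit approaching the vertex, $v^-$ is $1+o(1)$ times the value of $\delta$ that determines the incoming $Z$. Likewise, an orbit leaving the vertex with $v^+\neq0$ has outgoing value $\delta=(1+o(1))v^+$.

\begin{proposition}\label{prop:pass}
Let $\sigma$ be a test disc and $\sqrt M\le r\le M$. Suppose that the orbits of $\sigma(D_r)$ approach a vertex, without having met $\mathcal E$, with holomorphic data $T,Z$. Assume that $L=|Z(0)|\ge R^9$ and that the oscillations of $\log Z$ and $T/L$ are less than a small constant $\eta_*$. If the orbits pass the vertex, assume also that the straight continuation from the vertex, on their side, is an interior ray. Set $r'=r-L^{-\epsilon}$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $|T-n-R|\le7M$ on $D_r$, so the orbits end at this vertex.
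\item The orbits of $\sigma(D_{r'})$ are clear and pass on the same side.
\item The orbits of $\sigma(D_{r'})$ pass on the same side, with $|T-T(0)|\le L^{5\epsilon}$ and $cR\le|\im T|\le2L^{5\epsilon}$. The incoming and outgoing values of $\delta$ satisfy, on $D_{r'}$,
\begin{gather}
\osc\log\delta_{\rm out}\le L^{-1/5},\notag\\
\log(\delta_{\rm out}/\delta_{\rm in})=O\big(\osc\log\delta_{\rm in}+\osc\log\delta_{\rm out}+L^{-N'}\big).\label{eq:break}
\end{gather}
\end{enumerate}
If $L$ and the heights tend to infinity, \eqref{eq:break} holds in the charts of any given order $N$, with the corresponding $N'$.
\end{proposition}

\begin{proof}
An orbit passing the vertex with $|\im T|<cR$ would leave the ball of radius $C_0/R$. So if $|\im T(z)|<cR$, the orbit has not passed at time $n$, and being in $\mathcal E$ forces $|T(z)-n-R|\le7M$. Since $D_r$ is connected, either (a) holds, or $\im T$ has constant sign and $|\im T|\ge cR$.

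Assume the latter, say with $y=-\im T>0$. If $y(0)\ge L^{3\epsilon}$, Harnack's inequality gives (b). Otherwise the Borel-Carath\'eodory inequality gives $|T-T(0)|\le2ML^{4\epsilon}\le L^{5\epsilon}$ on $D_{r'}$, and we will prove (c). Set $\ell=\lceil L^{6\epsilon}\rceil$, measure $\delta_{\rm in}$ at a time when $\re t\approx-\ell$, and let $\delta_0=\delta_{\rm in}(0)$.

Since $\sigma(1)=G^{\pm1}\sigma(0)$, we have $|T(1)-T(0)|>1/2$. By Bloch's theorem, $T$ maps a domain $U\subset D_{r/2}$ conformally onto a disc of radius $\sqrt M/40$. Let $z_0$ be the preimage of its center and $d=y(z_0)$.

\emph{Step 1: $\delta_{\rm out}$ is close to $\delta_{\rm in}$ at $z_0$.}
Put $\Delta(w)=v^+(\iota^-(w))$ in the half-strip $|\re w|<\sqrt M$, $\im w>cR/2$. By \eqref{eq:v}, $\Delta(w+1)=e^{\chi(w)}\Delta(w)$ with $\chi$ holomorphic and $\chi=O(|w|^{1-\nu})$. The equation $\psi(w+1)-\psi(w)=\chi(w)$ has a solution $\psi=o(1)$. It is obtained by integrating $\chi(s)$ against the kernel $(1-e^{2\pi i(s-w)})^{-1}$ along a vertical half-line. Thus $\Delta=e^\psi\varphi$, where $\varphi$ is 1-periodic and tends to $0$ at $i\infty$. In particular, $\varphi$ has zero mean on every period.

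At a fixed time, the orbits of $U$ lie over this half-strip, and
$$v^+=v^-+\Delta(w),$$
where $w$ is defined by $t=t(\iota^-(w))$. Up to $o(1)$, $w+T$ is constant, so we can use $w$ as a coordinate on a slightly smaller $U$. The function $v^+$ has no zeros there, since orbits in the attracting curve do not reach $\mathcal E$. As $v^+=O(L^{-\lambda}+d^{1-\nu})$, the outgoing edges have length at least $\max(4d^2,R^4)$.

The outgoing direction is $-\im(\alpha\log v^+)$, up to a constant and $o(1)$. If it varied by $4\pi$ on $U$, it would run across all the directions of type I, and Lemma~\ref{lem:cross} would give a contradiction. Hence $\log v^+$ has oscillation $O(M^{-1/2})$ on the disc $|w-w(z_0)|<5$. On this disc $v^-=\delta_0(1+O(\eta_*)+o(1))$. Taking the mean of $\varphi$ on a period, we get
$$v^+=\delta_0(1+O(\eta_1)),\qquad \varphi=O(\eta_1|\delta_0|),\qquad \eta_1=\eta_*+M^{-1/2}+o(1).$$
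By the maximum principle, the bound for $\varphi$ holds whenever $\im w\ge d-3$. So every orbit with incoming value near $\delta_0$ and height in $[d-2,\ell]$ stays in the chart while $|\re t|\le2\ell$, and its $\delta$ changes in total by $O(\eta_1|\delta_0|)$.

\emph{Step 2: the oscillation of $\delta_{\rm out}$.}
Measure $\delta_{\rm out}$ at a fixed time with $\re t\approx\ell$. Let $W$ be the largest hyperbolic disc of $D_{r'}$ centered at $z_0$ on which the orbits stay in the chart until this time and $|\delta_{\rm out}/\delta_{\rm out}(z_0)-1|<\eta_*$. On $W$ the outgoing directions are directions of rays, so their oscillation is at most $CL^{-1/4}$, by Lemma~\ref{lem:cross}.

By the usual bound for the conjugate of a bounded harmonic function, $\log\delta_{\rm out}$ differs from its value at $z_0$ by $O(L^{-1/4}\log L)$ at the points of $W$ whose distance to $\partial W$ is at least $L^{-10}$. The maps $G^j\sigma$, $j\le n$, have uniformly bounded derivatives on $D_M$. So the same estimate holds in a neighborhood of $\overline W$, and the orbits stay in the chart there. By maximality, $W=D_{r'}$, and $\osc\log\delta_{\rm out}\le L^{-1/5}$.

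\emph{Step 3: proof of \eqref{eq:break}.}
By Step 1, the function
$$\Psi(w)=\delta\big(G^{2\ell}(w-\ell,\delta_0)\big)-\delta_0$$
is holomorphic for $|\re w|\le2$, $d-1\le\im w\le\ell$. By \eqref{eq:chart}, $G^{2\ell}$ has bounded derivatives in the coordinates $(t,\delta)$ along these orbits. Hence $\Psi(w+1)-\Psi(w)=O(\ell^{-\nu})$. Also $\Psi=O(\ell^{1-\nu})$ on the line $\im w=\ell$. By Cauchy's theorem, the mean of $\Psi$ on $[id,id+1]$ is $O(\ell^{1-\nu})=O(L^{-N'}|\delta_0|)$.

For each $w$ in this segment, some orbit of $U$ has a point with $t=w-\ell$. Therefore
$$\Psi(w)=\delta_{\rm out}(z_0)-\delta_0+O\big(\osc\log\delta_{\rm in}+\osc\log\delta_{\rm out}+L^{-N'}\big)|\delta_0|$$
on the segment, and \eqref{eq:break} follows. This step uses only Step 1 and \eqref{eq:chart} for $|t|\ge d-2$. So it is valid in charts of any order once $d$ and $L$ are large.
\end{proof}

\section{Invariance of saddle connections}\label{sec:connections}

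Let $\kappa>0$ be the constant of Lemma~\ref{lem:family} below, which depends only on $P$. We take $R$ large in terms of $\kappa$, $M$ and the ball $B$, and set $L_1=R^{10}$. From now on $G$ and $h$ are as in Theorem~\ref{thm:rigid}, with $\varepsilon_0$ small in terms of these constants. A tilde denotes data relative to $G$. By invariance of domain, $h^{-1}$ is also defined and close to the identity on a smaller ball.

Suppose that an orbit leaves a vertex with datum $\tau$ and arrives at a vertex with datum $\tau'$, where $|\im\tau|,|\im\tau'|\le10M$. We call $\tau$ and $\tau'$ its \emph{ends}. By \eqref{eq:chart}, at the times $n_1\approx\re\tau+R$ and $n_2\approx\re\tau'-R$ the orbit is in the vertex chart, with $t=n_1-\tau+o(1)$ and $t=n_2-\tau'+o(1)$. At these two points, whose norm is about $1/R$, we have $|\tilde t\circ h-t|<1/20$.

\begin{lemma}\label{lem:disc}
Let $\Omega$ be a family of orbits of $F$, parametrized biholomorphically by their ends in a bidisc of radius $4M$ with real center. Assume that the intermediate heights are at least $R$. Then $h(\Omega)$ contains a test disc for $G$, and one for $G^{-1}$, centered at the image of the central orbit.
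\end{lemma}

\begin{proof}
Identify each orbit with its point at time $n_1$, and let $n=n_2-n_1$. The map $\Phi(p)=(\tilde t(p),\tilde t(G^np))$ is holomorphic on $h(\Omega)$, and $\Phi\circ h$ differs from $(n_1-\tau,n_2-\tau')$ by less than $1/10$ in each coordinate. So, over the concentric bidisc of radius $3M$, $\Phi$ is proper of degree $\pm1$. Being holomorphic, it is a biholomorphism there.

Let $q$ be the central point. The points $\Phi(h(q))$ and $\Phi(h(F(q)))$ differ by $(1,1)$, up to $1/5$ in each coordinate. Parametrize the complex line through them so that they correspond to $0$ and $1$, and pull back $D_{2M}$ by $\Phi$. The orbits of $\Omega$ have norm $O(1/R)$ between the times $n_1$ and $n_2$, and so do their images. This gives the test disc $\sigma$ for $G$. The one for $G^{-1}$ is $G^n\sigma$.
\end{proof}

Let $w$ be a saddle connection. A \emph{$w$-orbit} is an orbit that leaves a vertex, is clear with itinerary $w$, and has ends $\tau=T_{-1}$, $\tau'=T_{|w|}$ as above. Its \emph{size} is $\re(\tau'-\tau)/|S_w|\approx|Z_0|$. Let $w$ be $\kappa$-good, or a saddle connection that is a long prefix of a $\kappa$-good one. By Lemmas~\ref{lem:dio}(iii) and~\ref{lem:exist}, the $w$-orbits of size at least $L_1/1000$ are parametrized by their ends, and their intermediate heights exceed $R$.

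We say that $w$ is \emph{preserved} if $h$ and $h^{-1}$ send every $w$-orbit with $|\im\tau|,|\im\tau'|\le5M$ and size at least $L_1/100$ to a $w$-orbit, moving its ends by less than $1$.

\begin{proposition}\label{prop:preserved}
Every sufficiently long $\kappa$-good saddle connection is preserved. The same holds for $F^{-1}$ and $G^{-1}$.
\end{proposition}

\begin{proof}
To show that a word $v$ is preserved, it is enough to check the condition for one $v$-orbit of size $L_1$ with real ends. Indeed, the parameters $(\tau,\tau')$ form a connected set. The set of those whose image is a $v$-orbit with ends moved by less than $1$ is open. It is also closed, because the $v$-orbits have uniform heights and, by comparing the points at times $n_1$ and $n_2$, the ends actually move by less than $1/2$. The same argument applies to $h^{-1}$.

Let $w$ be $\kappa$-good. We argue by induction on the long prefixes $v$ of $w$ that are saddle connections. Those of length at most a given constant $K$ are preserved if $\varepsilon_0$ is small, since only finitely many orbit segments have to be checked.

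Assume that $k=|v|>K$. The ends $\theta_{v_1}<\theta_{v_2}$ of the cell of $v$ correspond to prefixes of lengths $l_1,l_2<k$. Let $l=\min(l_1,l_2)$. The cell contains $\theta_w$, so its length is at least $\kappa e^{-\sqrt l}$, and $k\le Ce^{14\sqrt l}$ by Lemma~\ref{lem:dio}(ii). If $K$ is large, then $l$ is large and
\begin{equation}\label{eq:gap}
(k+1)^{-6}\gg\Lambda^{-l/10}.
\end{equation}
By induction, $v_1$ and $v_2$ are preserved. Let $\Omega$ be a family of $v$-orbits of size about $L_1$ as in Lemma~\ref{lem:disc}, and let $\sigma$ be the test disc. We write the argument for rays of type I. For type II it is the same after the turning.

\emph{Separation.} We use $(T_{-1},Z_0)$ as coordinates at the middle of the first edge. There $|p|\asymp1/L_1$, so $h$ is close to the identity in these coordinates. By Lemma~\ref{lem:exist} and \eqref{eq:monotone}, the $v_j$-orbits of $G$ with $\im\tilde T_{l_j}=0$ form a continuous graph $\Gamma_j$, which gives $\arg\tilde Z_0$ in terms of $\tilde T_{-1}$ and $|\tilde Z_0|$.

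Take $q\in\Omega$ and increase $\arg Z_0$ by $1/200$, keeping $T_{-1}$ and $|Z_0|$ fixed. By \eqref{eq:monotone}, this path meets no $v_1$-orbit with $|\im T_{l_1}|\le1$. Since $v_1$ is preserved, the image of the path does not meet $\Gamma_1$. The image ends on the side of $\Gamma_1$ with larger argument, so $h(q)$ is on that side. Arguing in the same way with $\Gamma_2$, we see that $h(\Omega)$ lies between $\Gamma_1$ and $\Gamma_2$.

\emph{The vertices before the last one.} We show by induction on $i<k$ that the orbits of $\sigma$, on a disc of radius greater than $M/2$, are clear with the symbols of $v$. Compare each orbit with those of $\Gamma_1$ and $\Gamma_2$ that have the same $\tilde T_{-1}$ and $|\tilde Z_0|$. By \eqref{eq:monotone}, for $i\le l_1$ its $\im\tilde T_i$ exceeds that of the orbit in $\Gamma_1$. For $i>l_1$, by \eqref{eq:shadow},
$$\arg\tilde\zeta_i\ge\theta_{v_1}-O(|\tilde Z_{l_1}|^{-1/2}).$$
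The opposite inequalities hold for $\Gamma_2$. If $i\ne l_1,l_2$, then $\theta_{v|i}$ is outside the cell, at distance at least $ck^{-6}$. These inequalities and \eqref{eq:gap} show that the orbit is clear and passes on the right side.

If $i=l_j$, the side is again the right one, and we apply Proposition~\ref{prop:pass}. Case (a) is impossible, since $\re\tilde T_i<n/2$ when time is counted from $n_1$. Suppose that (c) holds, and let $L=|\tilde Z_i|$. By \eqref{eq:shadow}, $\osc\log\tilde Z_i=O(L^{5\epsilon-1})$ and $\arg\tilde\zeta_i=\theta_{v_j}+O(L^{-1/2})$. So \eqref{eq:break} shows that the orbit of $\sigma(0)$ goes on with
$$\arg\tilde\zeta_{i+1}=\theta_{v_j}+O(L^{-1/5}).$$
By Lemma~\ref{lem:dio}(i) and \eqref{eq:gap}, it has the symbols of $v$ up to index $k-1$, and it passes all the following vertices, up to index $k+1$, at large heights. Since $\re\tilde T_{k+1}>2n$, it is not in $\mathcal E$ at time $n$, a contradiction. Therefore (b) holds.

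\emph{The last vertex.} By \eqref{eq:shadow}, $\tilde T_k/n$ is close to $1$. In cases (b) and (c) of Proposition~\ref{prop:pass}, the orbit of $\sigma(0)$ would go on along the next edge, of length about $\Lambda n$ or more, and would not be in $\mathcal E$ at time $n$. Hence (a) holds. So $\sigma(0)$ is a $v$-orbit, and $v$ is preserved.
\end{proof}

\section{The rigidity theorem}\label{sec:rigidity}

In this section we complete the proof of Theorem~\ref{thm:rigid}. The saddle connections of Section~\ref{sec:connections} exist for all germs in $\Diff_P$. We now use them to control orbits that cross a beam and hit a vertex both in the future and in the past. The existence of such an orbit with given itineraries and duration depends on the numbers $c_j$.

For these orbits, a superscript $+$ or $-$ refers to the last vertex in the future or in the past. We develop both halves in the same plane. Then \eqref{eq:shadow} and \eqref{eq:flow} hold for both, with the same $Z_0$ and $T_{-1}$.

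\begin{lemma}\label{lem:family}
There is $\kappa>0$, depending only on $P$, with the following property. Given $\theta\in\Theta$ and $J\ge2$, there are arbitrarily large $L$, saddle connections $w^+$ and $w^-$ from $V_{-1}$, of types I and II, and a family $\Omega$ as in Lemma~\ref{lem:disc}, such that:
\begin{enumerate}[(i)]
\item $|S_{w^-}|=L^J$, $|w^+|>L^{1/7}$, and $w^\pm$ converge to the two itineraries of $\theta$ as $L\to\infty$.
\item The orbits of $\Omega$ cross the middle of a beam with $Z_0/L\to e^{i\theta}$. They are clear with itinerary $w^+$ in the future and $w^-$ in the past, and their heights tend to infinity with $L$.
\item The margins of $w^\pm$ are at least $5\Lambda^{-i}$ for $i\ge1$. The four saddle connections that join $V_{-1}$ or $V_0$ to the last vertices are $\kappa$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with charts such that $N'>J+2$. Since the cells shrink, the backward itinerary of $\theta$ has infinitely many prefixes that are saddle connections. Let $w^-$ be a long one, of length $k^-$, and define $L$ by $|S_{w^-}|=L^J$. Then $k^-=O(\log L)$.

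Set $\theta_1=\theta_{w^-}+\pi$, so $|\theta_1-\theta|\le C(k^-)^{-1/14}$. By Lemma~\ref{lem:dio}(iii), the margins of $w^-$ are at least $c\eta_i^{84}$. By the second inequality in Lemma~\ref{lem:dio}(i), the forward margins of $\theta_1$ are at least $c(i+k^-)^{-6}$. The proof of (iii) in that lemma shows that they are also at least $c\eta_i^{84}$. For each fixed $i$, all these margins tend to those of $\theta$.

Lemma~\ref{lem:exist}, applied to $F^{-1}$, gives an orbit $q^\sharp$ in the middle of a beam with $|Z_0|\approx L$, with past itinerary $w^-$ and with $T^-$ real. In the future it is clear for $k^\sharp=\lceil\log^2L\rceil$ steps. The value $\zeta^\sharp$ of $\zeta_{k^\sharp}$ has argument $\theta^\sharp=\theta_1+O(1/L)$. For $i\le L^{1/7}$, the margins of $\theta_1$ are much larger than $1/L$.

By Lemma~\ref{lem:dio}(ii), there is a saddle connection $w^+$ of length $O(L^{14(J+2)})$ with $|\theta_{w^+}-\theta^\sharp|\le L^{-J-2}$. Its length exceeds $L^{1/7}$. Its margins are at least half those of $\theta_1$ for $i\le L^{1/7}$. For larger $i$ they are at least $cL^{-84(J+2)}\ge e^{-\sqrt i}$. Since starting from $V_0$ changes the margins by $O(\Lambda^{-i})$, we obtain (i) and (iii).

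Apply Lemma~\ref{lem:exist} to the geodesic with itinerary $w^+$ that has the same $T_{-1}$ as $q^\sharp$ and has $|Z_0^\circ|=|\zeta^\sharp|$. We get orbits parametrized by $(T_{-1},T^+)$ in a bidisc of radius $L^{1/2}/2$. They satisfy $\zeta_{k^\sharp}=\zeta^\sharp(1+O(L^{-J-2}))$. By \eqref{eq:flow}, their $Z_0$ equals that of $q^\sharp$ up to the same relative error. So they have past itinerary $w^-$, and $T^--T_{-1}$ is constant up to $O(1)$. By Rouch\'e's theorem, $(T^-,T^+)$ are coordinates on a bidisc of radius $L^{1/2}/4$ with real center. We take for $\Omega$ the concentric bidisc of radius $4M$.
\end{proof}

We next locate the two halves of the image of an orbit of $\Omega$. In the following lemma, $\tilde T_{-1}$, $\tilde T_0$ and $\tilde Z_0$ are computed from the clear part of the orbit, by continuation along the leaves of $\tilde X$.

\begin{lemma}\label{lem:wedge}
Let $L$ be large and $q\in\Omega$. Read backwards from its arrival, $h(q)$ is clear with itinerary $w^+$ as far as the edge $\tilde Z_1$, and
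\begin{equation}\label{eq:beam}
\im\tilde T_{-1}<0<\im\tilde T_0,\qquad |\tilde Z_0|>L_1/50.
\end{equation}
Read forwards from its departure, it is clear with itinerary $w^-$, goes through a turning point, and satisfies \eqref{eq:beam} for the corresponding beam.
\end{lemma}

\begin{proof}
Consider the orbits of $F$ that follow $w^+$ from the edge $Z_1$ on, with
$$|\im T^+|\le4M,\qquad \im T_{-1}\le-2,\qquad \im T_0\ge2,\qquad |Z_0|\ge L_1.$$
By Lemmas~\ref{lem:exist} and~\ref{lem:family}(iii), they form a connected family, which contains $\Omega$. Let $\mathcal W$ be the set of those whose image has the stated property. It is open. By Proposition~\ref{prop:preserved}, it contains the $w^+$-orbits with $\im T_{-1}=-3$.

Let $q$ be a limit point of $\mathcal W$. The heights of the images are uniformly large, by \eqref{eq:shadow} and Lemma~\ref{lem:family}(iii). So $h(q)$ still follows $w^+$ from the edge $\tilde Z_1$ on, and we only have to exclude equalities in \eqref{eq:beam}.

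If $\im\tilde T_{-1}=0$ or $\im\tilde T_0=0$, then $h(q)$ follows one of the two preserved saddle connections from $V_{-1}$ or $V_0$. Applying $h^{-1}$, we get $|\im T_{-1}|<1$ or $|\im T_0|<1$, a contradiction.

If $|\tilde Z_0|=L_1/50$, then $h(q)$ has norm at least $c/L_1$ at a time that precedes its arrival by about $L_1|S_{w^+}|/50$. At that time $q$ is on its last edge, far from both vertices, so its norm is $O(1/|S_{w^+}|)$. For large $L$ this contradicts $|h-\id|<\varepsilon_0$.

Hence $\mathcal W$ is closed and is the whole family. The second assertion is proved in the same way with $F^{-1}$ and the two saddle connections of type II.
\end{proof}

The lemma does not yet say that the two beams are the same, nor that $h(q)$ crosses them in a straight line. Both facts come from Proposition~\ref{prop:pass}.

\begin{lemma}\label{lem:compare}
Let $q$ be the central orbit of $\Omega$. The orbit $h(q)$ crosses a single beam. In charts of sufficiently high order,
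\begin{equation}\label{eq:compare}
\frac{\tilde K_{w^+}(\tilde Z_0)}{K_{w^+}(Z_0)}=1+O(L^{-J}),\qquad \arg\frac{\tilde K_{w^-}(\tilde Z_0)}{K_{w^-}(Z_0)}=O(L^{-J}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the test disc for $G^{-1}$ given by Lemma~\ref{lem:disc}. We first control its oscillations. At the arrival point, $v^-\circ\sigma$ is holomorphic and gives $\tilde\zeta^+$ up to a factor $1+o(1)$. By Lemma~\ref{lem:wedge}, $\arg\tilde\zeta^+$ is almost constant. Hence $\log\tilde\zeta^+$ is almost constant on $D_{3M/2}$, and we can measure it there at a fixed time.

By \eqref{eq:flow} and \eqref{eq:beam}, the holomorphic function $\tilde Q_{w^+,0}(\tilde\zeta^+)$ has imaginary part $O(|\tilde Z_0|)$. So its oscillation on $D_{2\sqrt M}$ is $O(|\tilde Z_0|/\sqrt M)$. By \eqref{eq:flow}, the same bound holds for $\tilde T_0$, and
$$\osc\log\tilde\zeta^+=O(1/|S_{w^+}|).$$

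We can therefore apply Proposition~\ref{prop:pass} to $G^{-1}$ at $V_0$, at $V_{-1}$, and then, after the turning, at the successive vertices of the trap, until case (a) occurs. The radii decrease by a summable amount, less than $1$ in total. The hypotheses on the oscillations persist, by \eqref{eq:step} in case (b) and by the bound for $\osc\log\delta_{\rm out}$ in case (c). The changes of direction in \eqref{eq:break} are small, so the orbits remain in the trap.

There are no turning points in the trap. So, between its departure and its arrival, each of these orbits turns at most once, namely at the beam reached from the arrival. By the second part of Lemma~\ref{lem:wedge}, it does turn, at the beam reached from the departure. Thus the two beams coincide. The orbits are clear at all vertices except possibly one of $V_{-1},V_0$, where case (c) may hold.

The ends of $h(q)$ differ from those of $q$ by less than $1$. By \eqref{eq:shadow},
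$$\tilde\zeta^+S_{w^+}-\tilde\zeta^-S_{w^-}=\zeta^+S_{w^+}-\zeta^-S_{w^-}+O\big(\log^2(L|S_{w^+}|)\big).$$
Here $|\tilde\zeta^-|\asymp|\tilde\zeta^+|$ and $|S_{w^+}|\ge\frac12\Lambda^{L^{1/7}}$. We obtain
\begin{equation}\label{eq:plus}
\tilde\zeta^+=\zeta^+\big(1+O(L^{-J})\big),
\end{equation}
and in particular $|\tilde Z_0|\asymp L$. The imaginary parts of $\tilde\zeta^-S_{w^-}$ and $\zeta^-S_{w^-}$ are $O(L)$, and their moduli are comparable to $L^{J+1}$. So
\begin{equation}\label{eq:minus}
\arg(\tilde\zeta^-/\zeta^-)=O(L^{-J}).
\end{equation}

It remains to bound the possible break at $V_{-1}$ or $V_0$. On the test disc, $\tilde T^-$ has oscillation $O(M)$ and $\tilde T_{-1}$ has oscillation $O(L)$. So $\osc\log\tilde\zeta^-=O(L^{-J})$, and we already have a better bound for $\tilde\zeta^+$. By \eqref{eq:flow}, in charts of high order both oscillations in \eqref{eq:break} are $O(L^{-J})$.

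The beam is crossed at times far from both ends. At such times the orbits of $\Omega$ tend to $0$ as $L\to\infty$, and so do their images, since $h$ is continuous. Hence the heights tend to infinity, and the last assertion of Proposition~\ref{prop:pass} shows that the break is $O(L^{-J})$. Thus $\tilde\zeta^\pm=\tilde K_{w^\pm}(\tilde Z_0)(1+O(L^{-J}))$. The same holds for $F$, and \eqref{eq:compare} follows from \eqref{eq:plus} and \eqref{eq:minus}.
\end{proof}

We can now prove Theorem~\ref{thm:rigid}. Notice that $\varepsilon_0$ has been chosen independently of $\theta$, $J$ and $L$. By Lemma~\ref{lem:moduli}, we have to show that $c_j(F)=c_j(G)$ for all $j$. Suppose that $j$ is the first index for which this fails, and set $\gamma=(c_j(G)-c_j(F))/\mu_1\ne0$. Then
$$\tilde g_0=g_0,\qquad \tilde g_1(Z)=g_1(Z)\big(1+\gamma Z^{-j}+O(Z^{-j-1})\big).$$
Take $\theta\in\Theta$ and $J=j+1$, and write $\tilde Z_0=e^\xi Z_0$. By \eqref{eq:compare}, $\xi=O(1/L)$. Composing the holonomies along a word $w$ gives
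$$\log\frac{\tilde K_w(\tilde Z_0)}{K_w(Z_0)}=\xi\big(1+O(1/L)\big)+\gamma Z_0^{-j}\rho_w+O(L^{-j-1}),\qquad \rho_w=\sum_{i:\,s_i=1}\Pi_{w|i}^{-j}.$$
The first relation in \eqref{eq:compare} yields $\xi=-\gamma Z_0^{-j}\rho_{w^+}+O(L^{-j-1})$. The second one then becomes
$$\im\big[\gamma Z_0^{-j}(\rho_{w^+}-\rho_{w^-})\big]=O(L^{-j-1}).$$
Multiplying by $L^j$ and letting $L\to\infty$, we obtain
\begin{equation}\label{eq:final}
\im\big[\gamma e^{-ij\theta}\rho(\theta)\big]=0\qquad\text{for all }\theta\in\Theta,
\end{equation}
where $\rho(\theta)$ is the difference of the sums $\rho_w$ for the forward and backward itineraries of $\theta$. The forward itinerary starts with $1$ and the backward one with $m$ zeros. Hence $\rho(\theta)=1+O(1/\Lambda)\neq0$.

Let $\theta\in\Theta$ be an accumulation point of $\Theta$. By Lemma~\ref{lem:Theta}, the itineraries of $\theta'\in\Theta$ agree with those of $\theta$ for at least $c|\theta'-\theta|^{-1/3}$ steps. So $\rho(\theta')-\rho(\theta)=o(|\theta'-\theta|)$. Differentiating \eqref{eq:final} along $\Theta$, we get $\re[\gamma e^{-ij\theta}\rho(\theta)]=0$. Together with \eqref{eq:final}, this gives $\gamma=0$, a contradiction. Theorem~\ref{thm:rigid} is proved.

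\section{Proof of Theorem~\ref{thm:moduli}}

Suppose that a germ $F_0$ is topologically conjugate to uncountably many germs $G_\omega\in\Diff_P$, no two of which are formally orbitally equivalent. Let $h_\omega$ be the conjugacies. Passing to an uncountable subfamily, we can find closed balls $B\subset B'$ and $B''$, independent of $\omega$, with the following properties. The germs $G_\omega$ are holomorphic near $B'$. The maps $h_\omega$ are conjugacies defined on $B''$, with $h_\omega(B'')\subset B'$. Their inverses send $B$ into $B''$.

The pairs $(G_\omega|_{B'},h_\omega|_{B''})$ belong to a separable metric space. So one of them, with index $\omega$, is the uniform limit of a sequence of others, with indices $\omega_n\neq\omega$. The maps $h_{\omega_n}\circ h_\omega^{-1}$ conjugate $G_\omega$ to $G_{\omega_n}$ and tend to the identity uniformly on $B$. By Theorem~\ref{thm:rigid}, $G_\omega$ and $G_{\omega_n}$ are formally orbitally equivalent for $n$ large. This contradiction proves the first assertion.

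For assertion 1), let $Q_i$ be the map given by Lemma~\ref{lem:moduli} for the index $j=k+i$. The map that sends $s\in\C^d$ to the invariants $(c_{k+1},\dots,c_{k+d})$ of $F+\sum s_iQ_i$ is triangular with unit diagonal, hence injective. So distinct members of the family lie in distinct formal orbital classes, and the first assertion applies.

For assertion 2), each $c_j$ is continuous along the path and takes at most countably many values, so it is constant. Lemma~\ref{lem:moduli} ends the proof of Theorem~\ref{thm:moduli}.

\end{document}
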